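\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_3}
\renewcommand{\P}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CS}{\mathcal S}
\newcommand{\fI}{\mathfrak I}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

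\title[Schwarz map of $E(3,6;1/3)$]
{The inverse and the image of the Schwarz map of the hypergeometric system $E(3,6;1/3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schwarz map of the system $E(3,6;1/3)$ sends the $4$-dimensional configuration space of six lines to a $9$-dimensional quotient of the domain of type $I_{3,3}$. We prove a Thomae formula for it, show that it is an embedding, and invert it by theta constants. We also solve its Schottky problem: the image is exactly the locus where twenty theta constants vanish and ninety others do not.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two questions are asked of any Schwarz map: what is its inverse, and what is its image? For the hypergeometric system $E(3,6;a)$ on the configuration space $X(3,6)$ of six lines in the plane, both have been answered when $a_j=1/2$. The map is then the period map of a family of K3 surfaces, it has open image, and theta constants invert it (\cite{MSY}, \cite{M1}, \cite{MT2}). When $a_j\equiv1/6$ the monodromy group is finite (\cite{MSTaY}).

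The case $a_j\equiv1/3$ was put forward by Matsumoto, Sasaki, Terasoma and Yoshida \cite{MSTeY}. As a first step they treated a $2$-dimensional boundary stratum, on which the system is reducible and is solved by Abel--Jacobi maps of curves of genus $2$. The inverse and the image on that stratum were found in \cite{MT4}. To our knowledge, neither has been determined on $X(3,6)$ itself. There the solutions are periods of the surfaces of general type $w^3=l_1\cdots l_6$, and the image has codimension five in the period domain.

In this paper we answer both questions on the whole of $X(3,6)$. The periods define a principally polarized abelian sixfold with an automorphism of order three. Its fixed points form a space $\F^6$, in which the vanishing triangles give vectors $\de_{ijk}$. We evaluate the theta constants $\vt_c$ at all the fixed points in terms of the minors $p_{ijk}$ of the six lines (Theorem \ref{thomae}). In particular,
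\[
\frac{p_{125}\,p_{134}}{p_{124}\,p_{135}}
=\left(\frac{\vt_{\de_{123}+\de_{145}}}{\vt_{\de_{123}-\de_{145}}}\right)^{3},
\]
a counterpart of Jacobi's formula for the $\lambda$-function. The Torelli theorem follows at every point, for ordered and for unordered configurations (Corollaries \ref{torelli} and \ref{unordered}). Our main result, Theorem \ref{main}, says that the Schwarz map is an isomorphism onto the locus where twenty specified theta constants vanish and ninety others do not. This locus has no extra components.

The model for Theorem \ref{main} is Mumford's characterization of hyperelliptic Jacobians \cite{Mu}. Theta constants at the fixed points of an automorphism of order three were used for ball quotients in \cite{M2} and \cite{MT1}. Cubic relations among automorphic forms of this kind occur in \cite{AF}, and Riemann relations on domains of type $I$ are studied in \cite{N}; we derive the relations we need in \S\ref{sec:theta}. Fixing the constants of a Thomae formula by degeneration is a classical method (cf.\ \cite{MT3}). Our proofs use no curves. In \S\ref{sec:thomae} we compare the degree of a theta constant with its orders along the twenty boundary divisors. In \S\ref{sec:image} we use the cubic relations to lead every component of the locus to a cusp, and show that only one branch arrives there. Two elementary lemmas are proved in Appendices \ref{app:lin} and \ref{app:lat}.

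\section{Some generalities on the system $E(3,6;1/3)$}

Put $\omega=e^{2\pi i/3}$, $\CO=\Z[\omega]$ and $\rho=\omega-\omega^2=\sqrt{-3}$, so that $\CO/\rho\CO=\F$. The letters $I,J$ denote triples in $\{1,\dots,6\}$, and $I^c$ is the complement of $I$.

\subsection{A quadratic space over $\F$}\label{sub:K}

Let $e_1,\dots,e_6$ be the standard basis of $\F^6$ and $e=\sum e_i$. The dot product induces non-degenerate symmetric forms on
\[
W=e^\perp/\F e\qquad\text{and}\qquad K=\textstyle\bigwedge^2W .
\]
We denote the form on $K$ by $\la\ ,\ \ra$. The vectors $\de_{ijk}=(e_j-e_i)\wedge(e_k-e_i)$ are alternating in $i,j,k$, span $K$, and satisfy
\begin{equation}\label{pairing}
\la\de_{ijk},\de_{ijl}\ra=1\quad(k\ne l),\qquad
\la\de_I,\de_J\ra=0\quad(|I\cap J|\ne2).
\end{equation}
Fix an isomorphism $\bigwedge^4W\cong\F$ and define $*:K\to K$ by $\la *a,b\ra=a\wedge b$. The orthogonal basis $e_1-e_2$, $e_3-e_4$, $e_5-e_6$, $e_1+e_2-e_3-e_4$ shows that $W$ has discriminant $-1$, so $*^2=-1$. The operator $*$ sends a line of $\P(W)$ to its polar, so $*\de_I=\pm\de_{I^c}$. The operator $\psi=1+*$ satisfies
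\[
\la\psi a,\psi b\ra=-a\wedge b .
\]
Hence $\psi$ identifies the $130$ lines of $\P(W)$ with the isotropic points of $\P(K)$, and two lines meet if and only if their images are orthogonal.

For $c\in K$ put $\supp c=\{I\mid\la c,\de_I\ra\ne0\}$. By \eqref{pairing},
\begin{equation}\label{supports}
\begin{aligned}
\supp\de_{123}&=\{124,125,126,134,135,136,234,235,236\},\\
\supp(\de_{123}\pm\de_{456})&=\{\text{all triples except $123$ and $456$}\},\\
\supp(\de_{123}+\de_{145})&=\{125,134,236,456\}\\
&\qquad\cup\{126,136,146,156,234,235,245,345\}.
\end{aligned}
\end{equation}
The $30$ images under $S_6$ of $P=\{123,145,246,356\}$ are called \emph{quadrilaterals}.

\begin{lemma}
The isotropic points of $\P(K)$ form three $S_6$-orbits
\[
\CA=\{\de_I\},\qquad\CB=\{\de_I\pm\de_{I^c}\},\qquad
\CC=\{\de_I\pm\de_J\mid |I\cap J|=1\},
\]
of sizes $20$, $20$ and $90$.
\end{lemma}
\begin{proof}
The first two sizes are clear. In the last support of \eqref{supports}, the triples whose complements do not occur form a quadrilateral. The other eight determine the pair $16$, one of the three pairs contained in no triple of this quadrilateral. So $|\CC|\ge30\cdot3$, and all $130$ points are accounted for.
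\end{proof}

Put $(d_1,d_2,d_3,d_4)=(\de_{123},-\de_{145},\de_{246},-\de_{356})$, and let $K_P$ be their span, which is totally isotropic. We call $(\la c,d_i\ra)_i\in\F^4$ the \emph{class} of $c$. Some classes are
\begin{equation}\label{classes}
\begin{array}{ll}
\de_{125},\,-\de_{134}:\ (1,-1,0,0),\qquad&\de_{245}:\ (0,-1,1,0),\\
\de_{346},\ \de_{256}:\ (0,0,1,-1),&-\de_{136}:\ (1,0,0,-1).
\end{array}
\end{equation}
Since $\dim K_P\le3$, the $d_i$ are dependent, and by \eqref{classes} the only relation is $\sum d_i=0$. Thus $K_P=K_P^\perp$, and classes identify $K/K_P$ with $\{a\in\F^4\mid\sum a_i=0\}$. The number of non-zero entries of $a$ is denoted by $\wt(a)$.

\subsection{Twisted homology groups and the intersection form}

Let $M$ be the space of $3\times6$ matrices $x=(l_1,\dots,l_6)$ all of whose minors $p_{ijk}=\det(l_i,l_j,l_k)$ are non-zero, so that $X(3,6)=\mathrm{GL}_3\backslash M/(\C^*)^6$. We regard $l_j$ as a linear form in $t_1,t_2,t_3$. Let $U_x\subset\P^2$ be the complement of the six lines, and $\mathcal L$ the local system of $\CO$-modules spanned by the branches of $(l_1\cdots l_6)^{-2/3}$. Its monodromy around each line is $\omega$. Put $\Lambda_x=H_2(U_x,\mathcal L)$, and let $\fI$ be its Hermitian intersection form, linear in the first variable.

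\begin{fact}[\cite{H}]\label{hattori}
The space $U_x$ is homotopy equivalent to the $2$-skeleton of $(S^1)^5$, the five circles being meridians of five of the lines.
\end{fact}

\begin{fact}[\cite{AK}, \cite{Y}, \cite{MSTaY}; cf.\ {\cite[\S3]{MSTeY}}]\label{PL}
$(1)$ Over $\CO[1/3]$, the natural map from $\Lambda_x$ to the locally finite homology has an inverse $\reg$, and $\fI$ is perfect.

$(2)$ Near a general point of $\{p_I=0\}$, let $\nabla_I$ be the small loaded triangle bounded by the three lines of $I$. Then $\reg\nabla_I$ is the sum of a triangle, three tubes divided by $\omega-1$, and three tori at the vertices divided by $(\omega-1)^2$. Its self-intersection number is $\pm(1-\omega^3)/(1-\omega)^3=0$. The circuit transformation around $p_I=0$ is
\[
v\longmapsto v+\varepsilon(1-\omega)^3\,\fI(v,\nabla_I)\reg\nabla_I,\qquad\varepsilon^6=1 .
\]
\end{fact}

By Fact \ref{hattori}, $H_2(U_x,\F)=\bigwedge^2(\F^6/\F e)$, where $e_j$ is the meridian of the $j$-th line and $e_i\wedge e_j$ is the torus at a double point.

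\begin{proposition}\label{lattice}
The module $\Lambda_x$ is free of rank $6$, and reduction modulo $\rho$ identifies $\Lambda_x/\rho\Lambda_x$ with $K\subset H_2(U_x,\F)$. The form $h=\pm\fI/3$ is unimodular and reduces to $\pm\la\ ,\ \ra$. The cycle $\Delta_I=3\reg\nabla_I\in\Lambda_x$ reduces to $\pm\de_I$, and the circuit transformation around $p_I=0$ is
\begin{equation}\label{transvection}
v\longmapsto v\pm\rho\,h(v,\Delta_I)\Delta_I .
\end{equation}
\end{proposition}
\begin{proof}
By Fact \ref{hattori}, $\Lambda_x$ is the kernel of the contraction $\bigwedge^2\CO^5\to\CO^5$ with $(\omega-1)(1,\dots,1)$. This is the exterior square of the module of vectors of sum zero, which proves the first assertion.

Modulo $\rho$ only the three tori of $\Delta_I$ survive. They give $\pm(e_i\wedge e_j+e_j\wedge e_k+e_k\wedge e_i)=\pm\de_I$. Hence the $\Delta_I$, transported to $x$, generate the localization of $\Lambda_x$ at $\rho$. Now $h(v,\Delta_I)=\pm\fI(v,\nabla_I)$ lies in $\CO$, and modulo $\rho$ it is an ordinary intersection number with the triangle. The triangle meets the three tori at its vertices once each and misses the other tori, so this number is $\pm\la v,\de_I\ra$. By symmetry of both forms and \eqref{pairing}, the sign comparing $h$ with $\la\ ,\ \ra$ does not depend on $I$. So $h$ is unimodular at $\rho$, and it is so elsewhere by Fact \ref{PL}~(1).

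Finally, Fact \ref{PL}~(2) gives \eqref{transvection} with $\pm\rho$ replaced by a unit times $\rho$. This coefficient is purely imaginary because $h$ is preserved.
\end{proof}

\subsection{The Schwarz map}

The surface $S_x:w^3=l_1\cdots l_6$ in $\P(1,1,1,2)$ has fifteen singular points of type $A_2$, and its canonical sheaf has degree $1$. A basis of its holomorphic $2$-forms is
\[
\varphi_k=t_k\,(t_1dt_2\wedge dt_3+t_2dt_3\wedge dt_1+t_3dt_1\wedge dt_2)/w^2\qquad(k=1,2,3).
\]
If $t_k$ is replaced by $l_1$, the periods are the solutions of $E(3,6;a)$ for $a=(4/3,1/3,\dots,1/3)$. The periods of the $\varphi_k$ are three times the derivatives of these solutions with respect to the coefficients of $l_1$.

All the $\varphi_k$ lie in one eigenspace of the covering group in $H^2(S_x,\C)$, the dual of $\Lambda_x\otimes_\CO\C$. This eigenspace is primitive and has Hodge numbers $(h^{2,0},h^{1,1},h^{0,2})=(3,3,0)$. By the Hodge--Riemann relations, $h$ has signature $(3,3)$ and is definite on
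\[
z(x)=\Big\{v\in\Lambda_x\otimes_\CO\C\ \Big|\ \int_v\varphi_1=\int_v\varphi_2=\int_v\varphi_3=0\Big\}.
\]
We choose the sign of $h$ so that $z(x)$ is negative.

Let $\Lambda$ be the lattice at a base point, and $D$ the space of negative definite $3$-planes in $\Lambda\otimes_\CO\C$. This is the domain of type $I_{3,3}$, of dimension $9$. Put
\[
\Gamma=\{g\in \mathrm U(\Lambda,h)\mid g\equiv1\bmod\rho\},\qquad Y=\Gamma\backslash D.
\]
The monodromy group lies in $\Gamma$ by Proposition \ref{lattice}. So $x\mapsto z(x)$ defines a holomorphic map
\[
\CS:X(3,6)\longrightarrow Y,
\]
which we call the \emph{Schwarz map} of $E(3,6;1/3)$.

\section{Theta constants}\label{sec:theta}

\subsection{Definition and first properties}

In this subsection $(\Lambda,h)$ is any unimodular Hermitian $\CO$-lattice of signature $(r,r)$. It is split over $\Q(\omega)$ by Landherr's theorem, so every isotropic sublattice lies in a primitive isotropic sublattice $N$ of rank $r$. Since the trace $\CO\to\Z$ is surjective, every basis of $N$ extends to a \emph{hyperbolic basis} of $\Lambda$. This means that in the resulting coordinates $(\xi,\eta)\in\C^r\oplus\C^r$ on $V=\Lambda\otimes_\CO\C$ we have
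\[
h((\xi,\eta),(\xi',\eta'))=\eta'^*\xi+\xi'^*\eta,\qquad N=\Lambda\cap\{\eta=0\}.
\]
The negative $r$-planes are then $z=\{(-\tau\eta,\eta)\}$ with $\tau+\tau^*>0$. We write $\tau[n]=n^*\tau n$ and $\alpha=2\pi/\sqrt3$.

Give $V$ the complex structure which is $i$ on $z^\perp$ and $-i$ on $z$. Holomorphic coordinates are $\xi+\tau\eta$ and $\bar\xi-{}^t\tau\bar\eta$. The unimodular alternating form $E(u,v)=(h(u,v)-h(v,u))/\rho$ is the imaginary part of a positive Hermitian form $H$. So $V/\Lambda$ is a principally polarized abelian variety of dimension $2r$. Let $L$ be its line bundle with semicharacter $(-1)^{h(\lambda,\lambda)}$ (see \cite{BL}). We view sections of $L^k$ as functions $f$ on $V$ such that $e^{k\pi H(v,v)/2}f(v)$ is holomorphic and
\begin{equation}\label{quasi}
f(v+\lambda)=(-1)^{kh(\lambda,\lambda)}e^{k\pi iE(v,\lambda)}f(v)\qquad(\lambda\in\Lambda).
\end{equation}
The space $H^0(L)$ is spanned by Riemann's theta function, which in this normalization is
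\[
\Phi(\xi,\eta)=\sum_{n\in\CO^r}\exp\Big(-\alpha\big\{\tau[n+\eta]+(n+\tfrac\eta2)^*\xi-\xi^*(n+\tfrac\eta2)\big\}\Big).
\]
It satisfies $\Phi(-v)=\Phi(\omega v)=\Phi(v)$. For $c\in\Lambda$ we define the \emph{theta constant}
\[
\vt_c=\Phi(2c/\rho).
\]
For $c=(b,a)$ we have
\begin{equation}\label{series}
\vt_c=\zeta_c\sum_{n\equiv2a\bmod\rho}\omega^{b\cdot(n-2a)/\rho}\,e^{-\alpha\tau[n]/3},
\end{equation}
where $\zeta_c$ is a constant cube root of unity and the dot product is taken in $\F$.

\begin{lemma}\label{basic}
$(1)$ We have $\vt_{-c}=\vt_c=\vt_{c+3\lambda}$ for $\lambda\in\Lambda$, and $\vt_{c+\rho\lambda}$ is $\vt_c$ times a constant cube root of unity. Moreover $\vt_c=0$ unless $h(c,c)\equiv0\bmod3$.

$(2)$ The ratios of the $\vt_c$ and the numbers $\det(\tau+\tau^*)|\vt_c|^2$ do not depend on the hyperbolic basis.

$(3)$ For $s\in H^0(L^3)$, the function $k\mapsto s(2k/\rho)$ on $\Lambda$ is a linear combination of the characters $k\mapsto\omega^{h(c,k)}$ of $\Lambda/\rho\Lambda$ for which $\vt_c\ne0$. Here the exponent is read modulo $\rho$.

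$(4)$ At every $z$, the set $\{c\mid\vt_c\ne0\}$ is non-empty and spans $\Lambda/\rho\Lambda$.
\end{lemma}
\begin{proof}
(1) The first assertions follow from \eqref{quasi}. Applying \eqref{quasi} to $v=2c/\rho$ and $\lambda=(\omega-1)v$ gives $\vt_c=\omega^{h(c,c)}\vt_c$.

(2) The line $\C\Phi$ is intrinsic, and the integral of $|\Phi|^2$ over $V/\Lambda$ is a constant divided by $\det(\tau+\tau^*)$.

(3) Put $s_c(v)=e^{-\pi iE(\rho v,2c/\rho)}\Phi(\rho v+2c/\rho)$. These are sections of $L^3$, and by \eqref{quasi} the translation by $2k/\rho$ acts on $s_c$ by the scalar $\omega^{h(c,k)}$. As $c$ runs over representatives of $\Lambda/\rho\Lambda$ we get $3^{2r}$ independent sections, hence a basis. Their values are $s_c(2k/\rho)=\omega^{h(c,k)}\vt_c$.

(4) The bundle $L^3$ is very ample by Lefschetz's theorem, so the set is non-empty. If $k\notin\rho\Lambda$ were orthogonal to it modulo $\rho$, the $s_c$ would not separate $0$ from $2k/\rho$.
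\end{proof}

\subsection{Cubic relations}

We return to the lattice of \S1. By Lemma \ref{basic}, $\vt_c^3$ makes sense for $c\in K$. Apart from $\vt_0$, only the points of $\CA\cup\CB\cup\CC$ matter.

\begin{proposition}\label{cubic}
Let $d,k_1,\dots,k_4\in\Lambda$. Suppose that their images in $K$ are non-zero, isotropic and pairwise orthogonal, except that $\la k_1,k_3\ra\ne0$ and $\la k_2,k_4\ra\ne0$. Then on $D$
\begin{equation}\label{four}
\sum_{i=1}^4(-1)^i\,\vt_{k_i-d}\,\vt_{k_i}\,\vt_{k_i+d}=0 .
\end{equation}
Moreover $26\,\vt_0^3=\sum_{c\in K\setminus0}\vt_c^3$.
\end{proposition}
\begin{proof}
Put $f(k)=\vt_{k-d}\vt_k\vt_{k+d}$, and apply Lemma \ref{basic}~(3) to the section $\Phi(v-2d/\rho)\Phi(v)\Phi(v+2d/\rho)$. We find that $f$ is a function on $K$, and that both $f$ and
\[
\hat f(c)=\frac1{27}\sum_{k\in K}\omega^{\la c,k\ra}f(k)
\]
are even and supported on the isotropic cone. Since $K$ is split, we have $\sum_c\omega^{\la c,c\ra+\la c,y\ra}=27\,\omega^{-\la y,y\ra}$. So for isotropic $k$,
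\[
f(k)=\frac1{27}\sum_c\omega^{\la c,c\ra-\la c,k\ra}\hat f(c)
=\frac1{27}\sum_y\omega^{-\la y-k,y-k\ra}f(y)=\hat f(k).
\]
Thus $f=\hat f$. This holds also for $d=0$, and then $f(0)=\hat f(0)$ is the last assertion.

The span of $d,k_1,k_3$ and that of $d,k_2,k_4$ have dimension $3$ and are orthogonal complements. By Poisson summation, $f$ has the same sum over both. Since $f(k+d)=f(k)$, these sums are $3f(0)+6f(k_1)+6f(k_3)$ and $3f(0)+6f(k_2)+6f(k_4)$.
\end{proof}

\subsection{Degenerations}

\begin{lemma}\label{degen}
Let $\tau$ be a multi-valued holomorphic map to $D$ from the complement of $s_1\cdots s_k=0$ in a polydisc. Suppose that the circuit around $s_i=0$ changes $\tau$ into $\tau-\rho R_i$, where $R_i$ is a Hermitian matrix over $\CO$. Then $R_i\ge0$ and
\[
\tau=-\alpha^{-1}\sum R_i\log s_i+\tau_0,\qquad\tau_0\text{ holomorphic on the polydisc}.
\]
Let $N_0\subset N$ be the saturation of the sum of the images of the $R_i$. At the origin, $\vt_c^3$ tends to $0$ if $c$ is not orthogonal to $N_0$ modulo $\rho$. The $\vt_c^3$ with $c\in N_0^\perp$ tend to the cubes of the theta constants of $N_0^\perp/N_0$ at one point of its domain. If $N_0=N$, these limits are $1$.
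\end{lemma}
\begin{proof}
For $n\in\CO^3$ the function $e^{-\alpha\tau[n]}$ is single-valued, bounded and without zeros. So it is a unit times $\prod s_i^{R_i[n]}$, and $R_i[n]\ge0$. The matrices $nn^*$ span all matrices, which gives the formula for $\tau$. On the common kernel of the $R_i$, the form $\tau_0+\tau_0^*$ is positive at the origin by the minimum principle. Hence $\tau+\tau^*$ is bounded below by a positive matrix near the origin, and we may take the limit in \eqref{series} term by term.
\end{proof}

\begin{lemma}\label{finite}
The map $\Theta=(\vt_c^3)_{c\in K}$ from $Y$ to projective space is algebraic and has finite fibers.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}~(1) and (2), the $\vt_c^3$ are automorphic forms for $\Gamma$ of the same positive weight and with the same unitary character. The character has finite order, since $\Gamma$ has property~(T). Suitable powers of these forms are therefore sections of an ample line bundle on the Baily--Borel compactification \cite{BB}. By Lemmas \ref{basic}~(4) and \ref{degen} they have no common zero there. So $\Theta$ extends to a finite morphism.
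\end{proof}

\section{Thomae formula and the inverse of the Schwarz map}\label{sec:thomae}

\subsection{Thomae formula}

Put
\[
Q=p_{124}p_{135}p_{236}p_{456}-p_{123}p_{145}p_{246}p_{356}.
\]
This classical invariant is, up to a constant factor, the determinant of the six quadratic forms $l_j^2$. So it spans the space of alternating polynomials of degree $2$ in each $l_j$. Define
\begin{align*}
F_0&=Q^3,\\
F_{\de_{123}}&=p_{456}^3\prod_{k=4}^6p_{12k}\,p_{13k}\,p_{23k},\\
F_{\de_{123}+\de_{145}}&=p_{125}p_{134}p_{236}p_{456}\cdot p_{126}p_{136}p_{146}p_{156}\cdot p_{234}p_{235}p_{245}p_{345}.
\end{align*}
For the other points of $\CA\cup\CC$, define $F_c=F_{-c}$ by permuting the indices on both sides and multiplying the right-hand side by the sign of the permutation. The proof below shows that this is unambiguous. Put $F_c=0$ for all other $c\in K$, in particular for $c\in\CB$.

Fix a hyperbolic basis of $\Lambda$, and let $\Omega(x)$ be the matrix of the periods of $\varphi_1,\varphi_2,\varphi_3$ over its first three members.

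\begin{theorem}\label{thomae}
There is a constant $\kappa\ne0$ such that, on the universal covering of $M$,
\[
\vt_c(z(x))^3=\kappa\,(\det\Omega(x))^3\,F_c(x)\qquad\text{for all }c\in K.
\]
\end{theorem}

\begin{proof}
\emph{Step 1. Degrees.} The periods over $(\xi,\eta)$ are $\Omega(\xi+\tau\eta)$. So $\Omega$ is invertible, and $\Omega(\tau+\tau^*)\Omega^*$ is a constant multiple of the matrix $(\int_{S_x}\varphi_j\wedge\bar\varphi_k)$. Hence $G_c=\vt_c/\det\Omega$ satisfies
\begin{equation}\label{norm}
|G_c|^2=\text{const}\cdot\frac{\det(\tau+\tau^*)\,|\vt_c|^2}{\det\big(\int_{S_x}\varphi_j\wedge\bar\varphi_k\big)} .
\end{equation}
By Lemma \ref{basic}, $|G_c|$ is single-valued on $M$ and independent of the hyperbolic basis. A change of basis therefore multiplies $G_c$ by a constant. Formula \eqref{norm} also shows that $|G_c|$ is invariant under $\mathrm{SL}_3$. Replacing one $l_j$ by $sl_j$ multiplies each $\varphi_k$ by $s^{-2/3}$, hence $|G_c|$ by $|s|^2$.

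\emph{Step 2. Boundary divisors.} Near a general point of $\{p_I=0\}$ choose a hyperbolic basis with $\Delta_I\in N$. By \eqref{transvection} and Lemma \ref{degen},
\[
\tau=-\alpha^{-1}\Delta_I\Delta_I^*\log p_I+\text{holomorphic}.
\]
The term $n$ of \eqref{series} is a unit times $p_I^{|\Delta_I^*n|^2/3}$. The integer $|\Delta_I^*n|^2$ is $\equiv1\bmod3$ if $I\in\supp c$, and $\equiv0$ otherwise. So $\vt_c$ is $p_I^{1/3}$ times a holomorphic function in the first case, and is holomorphic in the second.

The matrix $\Omega$ is single-valued here, since the circuit fixes $N$. The denominator of \eqref{norm} is bounded below, as one sees by integrating over a fixed small ball. Hence $|\det\Omega|^{-2}=O(|\log|p_I||)$. It follows that
\[
g_c=G_c\Big/\prod_{I\in\supp c}p_I^{1/3}
\]
is single-valued and holomorphic near a general point of each divisor $\{p_I=0\}$. As $|g_c|$ is single-valued and the meridians generate $H_1(M,\Z)$, the function $g_c$ is single-valued on $M$. By Hartogs' theorem it is entire on $\C^{18}$.

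By Step 1, $g_c$ is an $\mathrm{SL}_3$-invariant polynomial of degree $2-n_j/3$ in $l_j$, where $n_j$ is the number of triples of $\supp c$ containing $j$. From \eqref{supports} we read off these degrees:
\[
\begin{array}{c|c|c}
c&\text{degrees of }g_c&g_c\\ \hline
\de_{123}\pm\de_{456}&(-1,\dots,-1)&0\\
\de_{123}+\de_{145}&(0,\dots,0)&\text{const}\\
\de_{123}&(0,0,0,1,1,1)&\text{const}\cdot p_{456}
\end{array}
\]
So $G_c^3$ is a constant multiple of $F_c$ for $c\ne0$, and $G_0$ is a polynomial of degree $2$ in each $l_j$.

\emph{Step 3. Constants.} At the matrix
\[
x_0=\begin{pmatrix}1&0&1&0&1&0\\0&1&-1&0&0&1\\0&0&0&1&-1&-1\end{pmatrix}
\]
exactly the four minors $p_I$, $I\in P$, vanish. Their differentials are independent: move $l_1$ and $l_6$. The four cycles $\Delta_I$ lie near four distinct triple points, so they span an isotropic lattice. Its saturation $N$ reduces to $K_P$. By Lemma \ref{degen},
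\begin{equation}\label{limit}
\vt_c^3/\vt_0^3\longrightarrow1\qquad(x\to x_0,\ c\in K_P).
\end{equation}
In particular $G_0$, $G_{\de_{123}}$ and $G_{\de_{123}+\de_{145}}$ are not zero.

A permutation of the columns of $x$ does not change $S_x$; it only permutes the identification of $\Lambda_x/\rho\Lambda_x$ with $K$. So $|G_0|$ is symmetric, which means that $G_0$ is symmetric or alternating, and the ratios $\vt_c^3/\vt_0^3$ are permuted equivariantly. The ratio for $c=\de_{123}$ is fixed by the transposition $(12)$, while $F_{\de_{123}}$ changes sign. Hence $G_0$ is alternating, and is a multiple of $Q$.

Direct evaluation gives $F_0=F_{\de_{123}}=F_{\de_{123}+\de_{145}}=1$ at $x_0$. By \eqref{limit} the three constants $G_c^3/F_c$ are equal. The remaining formulas follow by equivariance.
\end{proof}

\subsection{Torelli theorems}

Let $Y^\circ\subset Y$ be the open set where $\vt_c\ne0$ for all $c\in\CC$. For distinct $i,j,k,l,m$ define a function on $Y^\circ$ by
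\[
\lambda_{i;jk;lm}=\vt^3_{\de_{ijk}+\de_{ilm}}\big/\vt^3_{\de_{ijk}-\de_{ilm}} .
\]

\begin{corollary}\label{torelli}
The Schwarz map is a closed embedding of $X(3,6)$ into $Y^\circ$, and
\begin{equation}\label{cross}
\lambda_{i;jk;lm}(\CS(x))=\frac{p_{ijm}\,p_{ikl}}{p_{ijl}\,p_{ikm}} .
\end{equation}
\end{corollary}
\begin{proof}
Dividing $F_{\de_{123}+\de_{145}}$ by $F_{\de_{123}+\de_{154}}$ gives \eqref{cross}. Normalize $x$ as $(1_3\mid A)$, where the first row and the first column of $A$ consist of $1$'s. Then every minor is, up to sign, a Laurent monomial in the cross-ratios \eqref{cross}. So the cross-ratios give a closed embedding of $X(3,6)$ into a torus, and this embedding factors through $\CS:X(3,6)\to Y^\circ$.
\end{proof}

\begin{corollary}\label{unordered}
Let $x,x'\in M$. If an isometry $\Lambda_x\to\Lambda_{x'}$ carries $z(x)$ to $z(x')$, then the two sets of six lines are projectively equivalent. In particular $S_x\cong S_{x'}$.
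\end{corollary}
\begin{proof}
The induced isometry $g$ of $K$ preserves $\CB$, which is the set of isotropic points whose theta constants vanish. The points of $\CB$ are the $\psi\de_I$, and $\la\psi\de_I,\psi\de_J\ra\ne0$ exactly when $|I\cap J|=1$. Thus $J=I^c$ exactly when no point of $\CB$ is non-orthogonal to both $\psi\de_I$ and $\psi\de_J$. So $g$ permutes the ten planes spanned by $\de_I,\de_{I^c}$, and preserves $\CA$.

By \eqref{pairing}, $g$ acts on the Johnson graph, in which $I,J$ are adjacent when $|I\cap J|=2$. The automorphism group of this graph is generated by $S_6$ and $I\mapsto I^c$. After renumbering $x'$, there are signs $\varepsilon_I$ such that $g\de_I=\varepsilon_I\de_I$ for all $I$, or $g\de_I=\varepsilon_I{*\de_I}$ for all $I$. In the second case $\varepsilon_I\varepsilon_J=-1$ for adjacent $I,J$, which is impossible since the graph has triangles. In the first case $\varepsilon_I\varepsilon_J=1$, so $g=\pm1$ and $\CS(x)=\CS(x')$.
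\end{proof}

\section{The image of the Schwarz map}\label{sec:image}

By Theorem \ref{thomae}, the image of $\CS$ lies in the algebraic set
\[
Z=\{z\in Y\mid\vt_b(z)=0\ \text{for all } b\in\CB,\quad\vt_c(z)\ne0\ \text{for all }c\in\CC\}.
\]
We shall show that $Z$ is irreducible of dimension $4$.

\subsection{The cubic relations and pencils of lines}\label{sub:pencil}

The $40$ points of $\P(W)$ are
\begin{itemize}
\item the ten points $o_I=o_{I^c}$ given by $\sum_{i\in I}e_i$, which form an elliptic quadric;
\item the fifteen \emph{duads} $ij$, given by $e_i-e_j$;
\item the fifteen \emph{synthemes} $ij|kl|mn$, given by $e_i+e_j-e_k-e_l$.
\end{itemize}
Two duads are orthogonal when they are disjoint, and two synthemes when they share exactly one duad. A duad is orthogonal to the synthemes containing it. The point $o_I$ is orthogonal to the duads in $I$ or in $I^c$, and to the six synthemes matching $I$ with $I^c$.

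There are four tangent lines at $o_I$. Two of them, $T_I$ and $T_{I^c}$, have Pl\"ucker vectors $\de_I$ and $\de_{I^c}$; the line $T_I$ contains the three duads in $I$. The other two contain three synthemes each. Under $\psi$, the lines $T_I$ correspond to $\CB$, the other tangent lines to $\CA$, and the $45$ secants together with their $45$ polars to $\CC$. We attach to each line the theta constant of a fixed lift of the corresponding point, and write $\beta_I$ for that of $T_I$.

For a point $a$, a line $d$ and a plane $\pi$ with $a\in d\subset\pi$, let $[a,\pi]$ be the product of the theta constants of the three lines other than $d$ which pass through $a$ and lie in $\pi$. Relation \eqref{four} now reads
\begin{equation}\label{pencil}
\sum_{i,j=1}^2\varepsilon_{ij}\,[a_i,\pi_j]=0
\end{equation}
for any two points $a_1,a_2$ of $d$ and any two planes $\pi_1,\pi_2$ through $d$. The $\varepsilon_{ij}$ are constant sixth roots of unity.

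\begin{proposition}\label{dimension}
Every irreducible component of $Z$ has dimension at least $4$.
\end{proposition}
\begin{proof}
In the local ring of $D$ at a point over $Z$, let $\mathfrak b$ be the ideal generated by the $\beta_I$. We show that five elements generate it.

Take $d=T_{123}$, the points $12,13$, and the planes $45^\perp,46^\perp$. Each term of \eqref{pencil} is one $\beta_I$ times two theta constants from $\CC$. We get a linear relation with unit coefficients among $\beta_{125},\beta_{126},\beta_{135},\beta_{136}$. By this relation and its permutations, the ideal
\[
\mathfrak b'=(\beta_{123},\beta_{124},\beta_{125},\beta_{126},\beta_{134})
\]
contains $\beta_{135},\beta_{136},\beta_{145},\beta_{146}$, and then $\beta_{156}$.

Next take the secant $d$ through $o_{123}$ and $o_{124}$, the points $o_{123},34$, and the planes $56^\perp,12^\perp$. The two terms at $o_{123}$ are unit multiples of $\beta_{123}$ and $\beta_{456}$. The two terms at $34$ are divisible by $\beta_{134}\beta_{234}$ and $\beta_{345}\beta_{346}$. So, for every $I$, $\beta_{I^c}$ is a unit multiple of $\beta_I$ modulo $\mathfrak b^2$. Hence $\mathfrak b=\mathfrak b'+\mathfrak b^2$, and $\mathfrak b=\mathfrak b'$ by Nakayama's lemma.
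\end{proof}

On $Z$ some of the relations \eqref{pencil} lose two terms. We use two such families, and write $\doteq$ for equality up to a constant root of unity.

First take $d=T_I$, duads $f\subset I$ and $f'\subset I^c$, the points $o_I,f$, and the planes $o_I^\perp,f'^\perp$. Both $[o_I,o_I^\perp]$ and $[f,f'^\perp]$ contain a factor $\beta_J$, so
\begin{equation}\label{R1}
[o_I,f'^\perp]\doteq[f,o_I^\perp]\quad\text{on }Z.
\end{equation}
Secondly let $\sigma$ be a syntheme matching $I$ with $I^c$, let $f$ be a duad of $\sigma$, and let $d$ be the secant through $o_I$ and $f$. Take the planes $\sigma^\perp$ and $(I\setminus f)^\perp$. Both terms belonging to the second plane vanish, so
\begin{equation}\label{R2}
[o_I,\sigma^\perp]\doteq[f,\sigma^\perp]\quad\text{on }Z.
\end{equation}
The right-hand side of \eqref{R2} involves only $\CC$, and the left-hand side has one factor from $\CA$. Hence $\vt_c\ne0$ on $Z$ for all $c\in\CA$.

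\subsection{Every component reaches a cusp}

For $c\in\CA\cup\CC$ let $w(c)$ be the degree of the monomial $F_c$ in the four variables $p_I$, $I\in P$. Fix an irreducible component $Z'$ of $Z$.

\begin{proposition}\label{arc}
There are an integer $m>0$ and a punctured branch $s\mapsto z(s)$ of an algebraic curve in $Z'$ such that
\[
\ord_{s=0}\big(\vt_c^3/\vt_{\de_{123}}^3\big)=m\,w(c)\qquad(c\in\CA\cup\CC).
\]
\end{proposition}
\begin{proof}
\emph{Step 1. Pl\"ucker coordinates on $Z'$.} Let $\widehat Z\subset(\C^*)^{\CA\cup\CC}$ be the cone over the image of $Z'$ by the $\vt_c^3$. It is irreducible. The omitted coordinate $\vt_0^3$ is linear in the others by Proposition \ref{cubic}, so $\dim\widehat Z\ge5$ by Lemma \ref{finite} and Proposition \ref{dimension}. The cubes of \eqref{R1} and \eqref{R2} confine $\widehat Z$ to a coset of a subgroup $\mathcal H$, and $\dim\mathcal H\le15$ by Lemma \ref{linear}.

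Replace the $p_I$ in the $F_c$ by independent variables $y_I$ and drop the signs. This gives a homomorphism $\mu:(\C^*)^{20}\to(\C^*)^{\CA\cup\CC}$. Its image lies in $\mathcal H$, because \eqref{R1} and \eqref{R2} hold on the image of $\CS$ and the $p_I$ are multiplicatively independent. The ratios of the $F_c$ include the cross-ratio monomials \eqref{cross}, which span a lattice of rank $20-6=14$, and the $F_c$ have non-zero degree. So the image of $\mu$ has dimension $15$ and is the identity component of $\mathcal H$.

Pulling back a translate of $\widehat Z$ by $\mu$, we obtain non-zero constants $\kappa_c$ and an irreducible locally closed set $G\subset(\C^*)^{20}$ with $\dim G\ge10$ such that $(\kappa_cF_c(y))_c\in\widehat Z$ for all $y\in G$.

\emph{Step 2. Pl\"ucker relations.} Apply \eqref{four} to lifts of
\[
d=\de_{123},\quad k_1=\de_{145},\quad k_2=\de_{145}+\de_{246},\quad k_3=\de_{456},\quad k_4=\de_{145}+\de_{346}.
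\]
The third term vanishes on $Z$. For $i\ne3$, the plane $\Pi_i$ spanned by $d$ and $k_i$ has no point of $\CB$. A non-zero linear form on $\Pi_i$ is non-zero at three of its four points, so
\[
\prod_{c\in\P(\Pi_i)}F_c=\pm\Big(\prod_{\de_I\notin\Pi_i^\perp}y_I\prod_{\de_I\in\Pi_i}y_{I^c}\Big)^3 .
\]
By \eqref{pairing} we have
\[
\begin{array}{c|l|l}
i&\de_I\in\Pi_i&\de_I\in\Pi_i^\perp\\ \hline
1&123,145&123,145,246,356,256,346\\
2&123&123,145,246,356,456\\
4&123&123,145,256,346,456
\end{array}
\]
So the cubes of the three remaining terms are proportional to constant multiples of the cubes of $y_{236}y_{456}$, $y_{256}y_{346}$ and $y_{246}y_{356}$. There are finitely many choices of cube roots, and $G$ is irreducible. Hence one relation
\[
\gamma\,y_{236}y_{456}+\gamma'\,y_{256}y_{346}+\gamma''\,y_{246}y_{356}=0
\]
with non-zero constants holds on all of $G$. By permuting the indices, each of the $30$ three-term Pl\"ucker relations holds on $G$ with some non-zero constant coefficients.

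\emph{Step 3. An arc.} These relations express all the $y_I$ rationally by the ten $y_J$ with $|J\cap125|\ge2$. Since $\dim G\ge10$, the set $G$ is dense in the graph of these expressions. Omitting the coefficients, two of the relations are
\[
y_{125}y_{246}=y_{124}y_{256}+y_{126}y_{245},\qquad
y_{125}y_{356}=y_{135}y_{256}+y_{156}y_{235}.
\]
Put $y_{123}=y_{145}=t$. Let each of $y_{124}$ and $y_{135}$ be $t$ plus a non-zero constant, and let the other six $y_J$ be $1$. Choose the two constants so that $y_{246}$ and $y_{356}$ have simple zeros at $t=0$.

For each of the seven other triples $I$ with $|I\cap125|=1$, exactly one of the two terms expressing $y_{125}y_I$ contains $y_{123}$ or $y_{145}$. So $y_I$ is a unit at $t=0$. The relation displayed in Step 2 then shows that $y_{346}$ is a unit. Thus $\ord y_I=1$ for $I\in P$, and $\ord y_I=0$ otherwise.

Adding general multiples of $t^2$ to the ten $y_J$ preserves these orders and puts the punctured arc inside $G$. Its image in $\Theta(Z')$ lifts to $Z'$ after a substitution $t=s^m$.
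\end{proof}

Put $\CO^4_0=\{n\in\CO^4\mid\sum n_i=0\}$, and identify it with $\CO^3$ by the first three coordinates. Let $R_0$ be the Hermitian matrix with $R_0[n]=\sum_{i=1}^4|n_i|^2$. Fix a hyperbolic basis of $\Lambda$ such that, for every $c=(b,a)$, the vector $a\in\CO^4_0$ reduces to the class of $c$ defined in \S\ref{sub:K}. Such a basis is produced in the next proof.

\begin{proposition}\label{cusp}
After replacing $s$ by a power and enlarging $m$ accordingly, the branch of Proposition \ref{arc} has a lift to $D$ which in this fixed basis has the form
\[
\tau=-\alpha^{-1}mR_0\log s+\tau_0(s),\qquad\tau_0\text{ holomorphic at }0 .
\]
\end{proposition}
\begin{proof}
By the monodromy theorem in weight one (see \cite{S}), we may assume that the branch has a multi-valued lift to $D$ with monodromy $g\in\Gamma$ satisfying $(g-1)^2=0$. The image of $g-1$ is isotropic. Take a hyperbolic basis whose $N$ contains it. Then $g$ acts by $\tau\mapsto\tau-\rho R$, and Lemma \ref{degen} applies.

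If $c\in\CA\cup\CC$ has class $a$, then $w(c)\ge\wt(a)$. All the $\vt_c$ are bounded, so $\vt_c$ tends to $0$ unless $c\in K_P$. By Lemmas \ref{degen} and \ref{basic}~(4), the $c$ with non-zero limit span the reduction of $N_0^\perp$, which has dimension $6-\operatorname{rank}R$. Hence $R>0$ and $N$ reduces to $K_P$. In particular $\vt_{\de_{123}}^3\to1$, and $\ord\vt_c^3=m\,w(c)$.

For a class $a\ne0$ let $\nu(a)$ be the minimum of $R[n]$ over the $n\in\Lambda/N$ of class $a$. Two minimal vectors cannot be congruent modulo $3$, because
\[
R[n+(1-\omega)v]+R[n+(1-\omega^2)v]=R[n]+R[n+3v]-3R[v].
\]
So in \eqref{series} the minimal vectors carry distinct characters of $b$, and their terms cannot cancel for all $b$. It follows that $\nu(a)$ is the least order of the $\vt_c^3$ with $c$ of class $a$. Thus $\nu(a)\ge m\wt(a)$. Equality holds when $\wt(a)=2$: we have $w(\de_{125})=2$, and the stabilizer of $P$ in $S_6$ permutes the four triples of $P$ arbitrarily.

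By Lemma \ref{root} there is an isomorphism $\Lambda/N\cong\CO^4_0$ which respects classes and turns $R$ into $mR_0$. Take the basis of $N$ dual to the first three coordinates and extend it to a hyperbolic basis. This basis is of the required kind, and $\tau$ has the required form in it.

It remains to compare this basis with the fixed one. Their first halves agree modulo $\rho$, so their second halves differ modulo $\rho$ by an alternating matrix over $\F$ applied to the first half. Lift that matrix to an alternating matrix over $\Z$ and use it to change our second half. This only adds a constant to $\tau$. The two bases are now congruent modulo $\rho$, so an element of $\Gamma$ carries one to the other.
\end{proof}

\subsection{Only one branch reaches the cusp}

\begin{proposition}\label{irreducible}
The set $Z$ is irreducible of dimension $4$.
\end{proposition}
\begin{proof}
\emph{Step 1. Coordinates.} The translations of $\tau$ by $\rho$ times Hermitian matrices over $\CO$ belong to $\Gamma$. The quotient of the space of all $3\times3$ matrices by them is a torus $(\C^*)^9$. Its characters are $q^\Xi=\exp(-\alpha\operatorname{tr}(\Xi'\tau))$. Here $\Xi$ runs over the lattice of Hermitian $4\times4$ matrices with row sums zero, diagonal entries in $\Z$ and other entries in $\rho^{-1}\CO$, and $\Xi'$ is the upper left $3\times3$ block. The ratio of the terms $n'$ and $n$ of \eqref{series} is a cube root of unity times $q^{\Xi(n',n)}$, where
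\[
\Xi(n',n)=(n'n'^*-nn^*)/3\qquad(n,n'\in\CO^4_0).
\]
For isotropic $c=(b,a)$ the terms $n$ and $\omega n$ are equal, since $b\cdot a=0$.

Up to powers of $\omega$, the minimal vectors of $R_0$ in the class $(1,1,1,0)$ are $(1,\omega,\omega^2,0)$ and its conjugate. The corresponding $\Xi$ is $\rho^{-1}$ times the alternating matrix of an oriented triangle in the complete graph on four vertices. Three such triangles give a basis $\Xi_1,\Xi_2,\Xi_3$ of the purely imaginary $\Xi$.

In the class $(1,-1,1,-1)$ the minimal vectors are, up to powers of $\omega$,
\[
n_0=(1,-1,1,-1),\quad n_\pm=(1,-1,\omega^{\pm1},-\omega^{\pm1}),\quad n'_\pm=(1,-\omega^{\pm1},\omega^{\pm1},-1).
\]
Put $\Xi_4=\Xi(n_+,n_0)$ and $\Xi_5=\Xi(n'_+,n_0)$. The real part of a $\Xi$ with zero diagonal is determined by its entries $(1,2),(1,3),(1,4)$, which lie in $\frac12\Z$ and have sum zero. For $\Xi_4$ and $\Xi_5$ they are $(0,-\frac12,\frac12)$ and $(\frac12,-\frac12,0)$. So $\Xi_1,\dots,\Xi_5$ is a basis of the sublattice with zero diagonal.

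Complete it to a basis of the whole lattice, with $\Xi_6,\Xi_7,\Xi_8$ of trace zero and $\Xi_9$ of positive trace, and put $q_i=q^{\Xi_i}$. Since $R_0>0$, a punctured neighborhood of the divisor $\{q_9=0\}$ in $(\C^*)^8\times\C$ lies in the image of $D$. By Proposition \ref{cusp}, the preimage of each component $Z'$ contains an arc converging to a point of this divisor.

\emph{Step 2. Equations on the divisor.} Divide each $\vt_b$ by one of its minimal terms. The quotient is holomorphic near $\{q_9=0\}$, and on this divisor only the minimal terms remain.

The points $\de_I+\de_{I^c}\in\CB$ with $I\in P$ represent, up to sign, the four classes of weight $3$. Three of them give equations
\begin{equation}\label{first}
1+\zeta_iq_i=0\qquad(i=1,2,3;\ \zeta_i^3=1).
\end{equation}
By \eqref{classes}, the three points
\[
\de_{125}+\de_{346},\qquad\de_{256}-\de_{134},\qquad\de_{245}-\de_{136}
\]
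of $\CB$ have class $(1,-1,1,-1)$. Their products with $\de_{346}$ are $0,-1,1$, and $\de_{346}$ has class $(0,0,1,-1)$. The vectors $(n_\pm-n_0)/\rho$ have the two opposite classes $\pm(0,0,1,-1)$, in some order. The matrices $\Xi(n_-,n_+)$ and $\Xi(n'_-,n'_+)$ are purely imaginary, so their characters are fixed by \eqref{first}. Given \eqref{first}, these three points therefore yield linear equations
\begin{equation}\label{second}
1+(\gamma_+\omega^j+\gamma_-\omega^{-j})\,q_4+\gamma_j\,q_5=0\qquad(j\in\F)
\end{equation}
with constant coefficients and $\gamma_\pm\ne0$.

The system \eqref{second} has a solution, by the last sentence of Step 1. If its coefficient matrix had rank less than $2$, the three equations would then coincide. But $\gamma_+\omega^j+\gamma_-\omega^{-j}$ is not constant in $j$. So two of the equations are independent.

\emph{Step 3. Conclusion.} We have found five points of $\CB$, independent of $Z'$, whose equations cut out transversally on $\{q_9=0\}$ the connected set
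\[
\Sigma=\{q_1,\dots,q_5\text{ fixed},\ q_9=0\}\cong(\C^*)^3 .
\]
In a suitable neighborhood of $\Sigma$ these five equations define a connected manifold $\mathcal M$ of dimension $4$, and $\mathcal M\setminus\Sigma$ is connected.

The preimage of the closure of $Z'$ in $Y$ has pure dimension $\dim Z'\ge4$. It contains an arc converging to a point of $\Sigma$, and near that point it lies in $\mathcal M$. So $\dim Z'=4$, and this preimage contains an open subset of $\mathcal M\setminus\Sigma$, hence all of it. Thus the closure of $Z'$ is the Zariski closure of the image of $\mathcal M\setminus\Sigma$, which does not depend on $Z'$.
\end{proof}

\subsection{The Schwarz map of $E(3,6;1/3)$}

By Corollary \ref{torelli}, $\CS$ embeds $X(3,6)$ as a closed analytic subset of dimension $4$ in $Z$. By Proposition \ref{irreducible}, this subset is all of $Z$. We have proved the following.

\begin{theorem}\label{main}
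A point of $Y=\Gamma\backslash D$ is the period point of six lines in general position if and only if the twenty theta constants $\vt_{\de_I\pm\de_{I^c}}$ vanish there and the ninety theta constants $\vt_{\de_I\pm\de_J}$, $|I\cap J|=1$, do not. The Schwarz map is an isomorphism of $X(3,6)$ onto this locus $Z$, taken with its reduced structure. The inverse sends a point of $Z$ to the configuration
\[
\begin{pmatrix}
1&0&1&\lambda_{2;61;34}&\lambda_{2;61;35}&0\\
0&1&1&\lambda_{1;62;34}&\lambda_{1;62;35}&0\\
0&0&1&1&1&1
\end{pmatrix}.
\]
\end{theorem}

\appendix

\section{The rank of the binomial relations}\label{app:lin}

We use the notation of \S\ref{sub:pencil}. Attach an unknown $u(\ell)\in\Q$ to each line $\ell$ belonging to $\CA\cup\CC$. Replacing products by sums turns \eqref{R1} and \eqref{R2} into homogeneous linear equations. The dimension of their solution space is that of the group $\mathcal H$ in Proposition \ref{arc}.

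\begin{lemma}\label{linear}
The solution space has dimension at most $15$.
\end{lemma}
\begin{proof}
Each secant joins a syntheme $\sigma$ to one of its duads $f$. Let $x(\sigma,f)$ and $x'(\sigma,f)$ be the values of $u$ on this secant and on its polar. The polar joins the other two duads of $\sigma$. The nine secants through $o_I$ form a $3\times3$ array
\[
(\sigma_{ij},ij),\qquad i\in I,\quad j\in I^c,\quad\sigma_{ij}=ij\,|\,I\setminus i\,|\,I^c\setminus j .
\]
Its rows lie in the planes $(I\setminus i)^\perp$, and its columns in the planes $(I^c\setminus j)^\perp$. Relation \eqref{R1}, for $I$ and for $I^c$, says that all row and column sums of both $x$ and $x'$ on this array have one value $r_I$. There are ten of these values. It suffices to show that the solutions with all $r_I=0$ form a space of dimension at most $5$.

Fix a duad $f$, and regard $x(f|ij|kl,ij)$ as a function of the edge $ij$ of the complete graph on the four indices outside $f$. Its sum at each vertex is zero, so it takes equal values on opposite edges. Hence $x(\sigma,\cdot)=g(\sigma)$ depends only on $\sigma$, and
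\begin{equation}\label{duadsum}
\sum_{\sigma\ni f}g(\sigma)=0\qquad\text{for every duad }f.
\end{equation}
Likewise $x'(\sigma,\cdot)=g'(\sigma)$, and $g'$ satisfies \eqref{duadsum}. The incidence matrix of duads and synthemes, multiplied by its transpose, is $3$ plus the adjacency matrix of disjoint duads. The latter has eigenvalues $6,1,-3$ with multiplicities $1,9,5$. So \eqref{duadsum} has a $5$-dimensional space of solutions.

Now add $u(d)$ to both sides of \eqref{R2}. Let $\ell'$ be the tangent line through $o_I$ and $\sigma$, and let $\ell$ be its polar, the other tangent at $o_I$ which contains synthemes. We get
\[
u(\ell)+\sum_{ij\in\sigma}g(\sigma_{ij})=2g'(\sigma)+\sum_{\sigma'\ni f,\ \sigma'\ne\sigma}g(\sigma')=2g'(\sigma)-g(\sigma).
\]
For $ij\in\sigma$, the synthemes containing $ij$ are $\sigma$, $\sigma_{ij}$ and one syntheme on $\ell$. Each syntheme on $\ell$ occurs once in this way. By \eqref{duadsum} the equation becomes
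\[
u(\ell)-\sum_{\sigma'\in\ell}g(\sigma')=2(g+g')(\sigma).
\]
So $g+g'$ is constant on the three synthemes of $\ell'$. As $S_6$ acts primitively on synthemes, these lines connect all of them, and $g+g'$ is constant. By \eqref{duadsum} it is zero. Thus $g$ determines $g'$ and all the $u(\ell)$.
\end{proof}

\section{A characterization of the lattice $\CO^4_0$}\label{app:lat}

\begin{lemma}\label{root}
Let $R$ be a positive Hermitian form on a free $\CO$-module $\Lambda'$ of rank $3$, and identify $\Lambda'/\rho\Lambda'$ with $\{a\in\F^4\mid\sum a_i=0\}$. Suppose that $R[n]\ge\wt(a)$ for every $n$ of class $a$, and that equality is attained in each class of weight $2$. Then there is an isometry $(\Lambda',R)\cong(\CO^4_0,R_0)$ which respects classes.
\end{lemma}
\begin{proof}
Every non-zero vector has norm at least $2$. Take $v_1,v_2,v_3$ of norm $2$ in the classes
\[
(1,-1,0,0),\qquad(0,1,-1,0),\qquad(0,0,1,-1).
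\]
The vectors $v_1\pm\omega^jv_3$ have norm at least $4$, so $v_1$ and $v_3$ are orthogonal. Put $t=R(v_1,v_2)$ and $t'=R(v_2,v_3)$. The vectors $v_1-\omega^jv_2$ have norm at least $3$, so $\operatorname{Re}(\omega^jt)\le1/2$ for all $j$. Thus $t$ lies in the triangle with vertices $-1,-\omega,-\omega^2$, and so does $t'$.

The $v_i$ form a basis. Indeed, every complex number is within distance $1/\sqrt3$ of $\CO$, with equality only at points of $\rho^{-1}\CO$. By Gram--Schmidt reduction, a vector outside $\sum\CO v_i$ is congruent modulo this sublattice to a vector $v\ne0$ with $R[v]\le(2+2+2)/3$. Equality must hold, which forces the $v_i$ to be orthogonal and $\rho v\in\sum\CO v_i$. This contradicts the independence of the $v_i$ modulo $\rho$.

The Gram determinant is $8-2|t|^2-2|t'|^2\ge4$, and its principal $2\times2$ minors are at most $4$. Hence $R[\sum n_iv_i]\ge|n_j|^2$ for each $j$. A vector of norm $2$ in the class $(1,0,-1,0)$ has $n_1\equiv n_2\equiv1$ and $n_3\equiv0$ modulo $\rho$. So $n_3=0$, and $n_1,n_2$ are powers of $\omega$. This gives $\operatorname{Re}(\omega^jt)=-1$ for some $j$, so $t$ is a vertex of the triangle. The same holds for $t'$.

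Multiplying $v_1$ and $v_3$ by powers of $\omega$, we get $t=t'=-1$. The isometry sends the $v_i$ to the three integer vectors displayed above.
\end{proof}

\begin{thebibliography}{MSTeY}

\bibitem[AF]{AF} D.~Allcock and E.~Freitag, Cubic surfaces and Borcherds products, Comment. Math. Helv. 77 (2002).

\bibitem[AK]{AK} K.~Aomoto and M.~Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.

\bibitem[BB]{BB} W.~L.~Baily and A.~Borel, Compactification of arithmetic quotients of bounded symmetric domains, Ann. of Math. 84 (1966).

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex Abelian Varieties}, 2nd ed., Springer, 2004.

\bibitem[H]{H} A.~Hattori, Topology of $\C^n$ minus a finite number of affine hyperplanes in general position, J. Fac. Sci. Univ. Tokyo Sect. IA 22 (1975).

\bibitem[M1]{M1} K.~Matsumoto, Theta functions on the bounded symmetric domain of type $I_{2,2}$ and the period map of a 4-parameter family of K3 surfaces, Math. Ann. 295 (1993).

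\bibitem[M2]{M2} K.~Matsumoto, Theta constants associated with the cyclic triple coverings of the complex projective line branching at six points, Publ. RIMS 37 (2001), 419--440.

\bibitem[MSTaY]{MSTaY} K.~Matsumoto, T.~Sasaki, N.~Takayama and M.~Yoshida, Monodromy of the hypergeometric differential equation of type $(3,6)$, I, Duke Math. J. 71 (1993); II, Ann. Scuola Norm. Sup. Pisa 20 (1993).

\bibitem[MSTeY]{MSTeY} K.~Matsumoto, T.~Sasaki, T.~Terasoma and M.~Yoshida, An example of Schwarz map of reducible hypergeometric equation $E_2$ in two variables, arXiv:1503.07623.

\bibitem[MSY]{MSY} K.~Matsumoto, T.~Sasaki and M.~Yoshida, The monodromy of the period map of a 4-parameter family of K3 surfaces and the hypergeometric function of type $(3,6)$, Internat. J. Math. 3 (1992).

\bibitem[MT1]{MT1} K.~Matsumoto and T.~Terasoma, Theta constants associated to cubic threefolds, J. Algebraic Geom. 12 (2003).

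\bibitem[MT2]{MT2} K.~Matsumoto and T.~Terasoma, Thomae type formula for K3 surfaces given by double covers of the projective plane branching along six lines, arXiv:1001.4865.

\bibitem[MT3]{MT3} K.~Matsumoto and T.~Terasoma, Degenerations of triple coverings and Thomae's formula, arXiv:1001.4950.

\bibitem[MT4]{MT4} K.~Matsumoto and T.~Terasoma, Period map of triple coverings of $\mathbf P^2$ and mixed Hodge structures, arXiv:1704.01675.

\bibitem[Mu]{Mu} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem[N]{N} A.~Nagano, On Riemann type relations for theta functions on bounded symmetric domains of type $I$, arXiv:2301.09243.

\bibitem[S]{S} W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973).

\bibitem[Y]{Y} M.~Yoshida, \emph{Hypergeometric Functions, My Love}, Vieweg, 1997.

\end{thebibliography}

\end{document}
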